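\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FQ}{\mathbb{F}_Q}

\begin{document}

\title{The Weight Hierarchy of Some Reducible Cyclic Codes of Arbitrary Cyclotomic Index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Hamming weights of the cyclic codes of Yang, Xiong, Ding and Luo. These codes depend on the number $t$ of nonzeroes, a modulus $e\ge t$, a set of $t$ residues modulo $e$ and a cyclotomic index $N$. For $e>t\ge2$, Xiong, Li and Ge found the weight hierarchy when $N=1$ and the residues form an arithmetic progression. We determine it for arbitrary residues when $N=1$, and when $N=2$ and the extension degree exceeds two. We also determine it in a wide range of semiprimitive cases. These results come from one formula for arbitrary $N$, which always holds when $e=t$ and which holds over all sufficiently large fields once $N$ and $e-t$ are fixed. We show that the formula is false without some restriction on the parameters.
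\end{abstract}

\section{Introduction}\label{sec1}

The \emph{support} of a linear code over $\Fq$ is the set of coordinates at which some codeword is nonzero. If $\cC$ is an $[n,k]$ code and $1\le r\le k$, the $r$-th \emph{generalized Hamming weight} (GHW) $d_r(\cC)$ is the least size of the support of an $r$-dimensional subcode. The numbers $d_1(\cC),\ldots,d_k(\cC)$ form the \emph{weight hierarchy} of $\cC$. Wei \cite{Wei} showed that they govern the behaviour of $\cC$ on the wire-tap channel of type II. A survey from the geometric point of view is given in \cite{TV}.

For irreducible cyclic codes, the problem is to find how many elements of a multiplicative subgroup of index $N$ can lie in a subspace of a finite field. The answer is known for $N=1,2$ and in certain semiprimitive cases \cite{HK,V,YLFL}. Xiong, Li and Ge \cite{XLG} turned to the reducible codes of \cite{YXDL}, whose $t$ nonzeroes are described by residues $\De_1,\ldots,\De_t$ modulo an integer $e\ge t$. They obtained the weight hierarchy when $e=t$ and $N\le2$, and when $e>t$, $N=1$ and the $\De_i$ form an arithmetic progression. They left open the case $e>t$, $N=2$. Li \cite{Li} then treated a semiprimitive case with $e=t$, and asked what happens for $e>t$. We know of no determination of the hierarchy in either open case.

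In this paper we give a formula for arbitrary $e,t,\De_i$ and $N$, valid under any one of five conditions. It contains the theorems of \cite{XLG} and \cite{Li}, and it has the following consequences, where $m$ denotes the extension degree.
\begin{itemize}
\item[1).] The hierarchy is determined for all codes of the family with $N=1$, and for all those with $N=2$ and $m>2$.
\item[2).] If $m$ is even and $N\mid q^{m/2}+1$, it is determined for arithmetic progressions whenever $q^{m/2}\ge16N(e-t+1)^2$. It is determined for all $q,e,t,\De_i$ once $m$ exceeds an explicit bound depending only on $N$.
\item[3).] If $e=t$, then for every $N$ it is obtained by repeating the hierarchy of one irreducible cyclic code.
\end{itemize}

We use the classical fact that such cyclic codes are concatenated codes \cite{BJ,J}. In special cases, including $N=1$, they are equivalent to product codes, whose hierarchy is known when both factors satisfy the chain condition \cite{S,WY}. No chain condition is assumed here. The proofs in \cite{XLG,Li} move units between the entries of a vector of dimensions. Our main tool is an exchange in the same spirit, but performed on the subspace itself, so that it can be used when the exact intersection numbers are unknown.

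Section \ref{sec2} states the results. Section \ref{sec3} collects facts on subspaces and cyclotomy classes, and Section \ref{sec4} puts the GHWs in geometric form. Theorem \ref{main1} is proved in Section \ref{sec5}, and Theorems \ref{main2} and \ref{main3} in Section \ref{sec6}. Section \ref{sec7} records what remains open.

\section{Main results}\label{sec2}

Let $q$ be a prime power, $Q=q^m$, and $\ga$ a primitive element of $\FQ$. As in \cite{XLG,YXDL}, we assume the following.
\begin{itemize}
\item[i)] $e\mid Q-1$, $e\ge t\ge1$ and $a\not\equiv0\pmod{Q-1}$.
\item[ii)] $a_i\equiv a+\frac{Q-1}{e}\De_i\pmod{Q-1}$ for $1\le i\le t$, where the $\De_i$ are distinct modulo $e$ and $\gcd(\De_2-\De_1,\ldots,\De_t-\De_1,e)=1$. For $t=1$ we read this as $e=1$.
\item[iii)] The minimal polynomials of $\ga^{-a_1},\ldots,\ga^{-a_t}$ over $\Fq$ are distinct and have degree $m$.
\end{itemize}
Put
$$
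\de=\gcd(Q-1,a_1,\ldots,a_t),\qquad n=\frac{Q-1}{\de},\qquad N=\gcd\left(\frac{Q-1}{q-1},ae\right).
$$
Let $\cC$ be the $[n,tm]$ cyclic code whose parity check polynomial is the product of the polynomials in iii), and write $d_r=d_r(\cC)$. Since $e$ divides both $Q-1$ and $ae(q-1)$, we have
\begin{equation}\label{ediv}
e\mid N(q-1).
\end{equation}

Let $D=\langle\ga^N\rangle$. This group contains $\Fq^*$, and its cosets are the \emph{cyclotomy classes}. Subspaces and dimensions are over $\Fq$ unless we say otherwise. Let $\om$ be the largest dimension of a subspace of $\FQ$ contained in $D\cup\{0\}$, and put
$$
R=\sqrt Q,\qquad b=e-t+1,\qquad \ka=\frac{R+1-N}{NR},\qquad \theta=\lfloor\log_q(4b)\rfloor .
$$
We say that $\De$ is a \emph{progression} if, after reordering, $\De_i\equiv\De_1+(i-1)d\pmod e$ for some $d$. This is automatic when $e=t$.

Define $v_h=(\ga^{a_1h},\ldots,\ga^{a_th})\in\FQ^t$. For $F\subset\{1,\ldots,e\}$, let $W_F$ be the $\FQ$-span of the $v_h$ with $h\in F$, and call $\dim_{\FQ}W_F$ the \emph{rank} of $F$. The set $F$ is a \emph{flat} if it contains every $h\in\{1,\ldots,e\}$ with $v_h\in W_F$. An \emph{$s$-pair} is a pair of flats $F\subset F'$ of ranks $s$ and $s+1$. For such a pair, fix an $\FQ$-isomorphism $W_{F'}/W_F\to\FQ$, and let $\la_h\in\FQ^*$ be the image of $v_h$ for $h\in F'\sm F$. A different isomorphism multiplies all $\la_h$ by one constant, which affects nothing below.

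\begin{theorem}\label{main1}
Assume one of the following conditions:
\begin{itemize}
\item[(A)] $e=t$;
\item[(B)] $b\le\ka q$;
\item[(C)] $N=2$ and $m>2$;
\item[(D)] $N\ge2$, $\ka q^{\om}\ge16b^2$, and either $\De$ is a progression or $m\ge\theta\min\{t,N+1\}$;
\item[(E)] $N\ge2$ and $Q\ge N^{128Nb^2}$.
\end{itemize}
For $1\le r\le tm$, write $tm-r=sm+\rho$ with $0\le\rho<m$. Then
\begin{equation}\label{formula}
d_r=n-\frac{N}{e\de}\max\left\{|F|\frac{Q-1}{N}+\sum_{h\in F'\sm F}|V\cap\la_hD|\right\},
\end{equation}
where $(F,F')$ runs over the $s$-pairs and $V$ over the $\rho$-dimensional subspaces of $\FQ$.
\end{theorem}

In the next theorem the maximum over $V$ is evaluated. For an $s$-pair, let $c=|F'\sm F|$, and let $\mu$ be the largest number of indices $h\in F'\sm F$ whose $\la_h$ lie in one cyclotomy class.

\begin{theorem}\label{main2}
Let $s,\rho$ be as above, and take maxima over all $s$-pairs.
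\begin{itemize}
\item[(i).] If $N=1$, then
$$
d_r=n-\frac1{e\de}\max\left\{|F|(Q-1)+c(q^\rho-1)\right\}.
$$
\item[(ii).] Suppose that $N\ge2$, $m$ is even, $N\mid R+1$, and one of (A)--(E) holds. Then
$$
d_r=n-\frac1{e\de}\max\left\{|F|(Q-1)+\Phi\right\},
$$
where
$$
\Phi=\begin{cases}
N\mu(q^\rho-1)&\text{if }\rho\le\frac m2,\\
c(R+1)(q^{\rho-\frac m2}-1)+N\mu(R-q^{\rho-\frac m2})&\text{if }\rho\ge\frac m2.
\end{cases}
$$
\end{itemize}
All hypotheses of (ii) hold if $N=2$ and $m>2$. For any $N\ge2$ dividing $R+1$, with $m$ even, they hold if $\De$ is a progression and $R\ge16Nb^2$, and also if $m\ge(N+4)(3+\log_2N)$.
\end{theorem}

For a progression with difference $d$, put $g=\ga^{a_1}$ and $\xi=\ga^{d(Q-1)/e}$. Let $\mu_0$ be the maximum, over all $(t-1)$-subsets $I$ of $\{1,\ldots,e\}$ and all cyclotomy classes, of the number of $h\notin I$ for which $g^h\prod_{i\in I}(\xi^h-\xi^i)$ lies in the class. Let $\Tr$ be the trace from $\FQ$ to $\Fq$, and let $\cB$ be the irreducible cyclic code
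$$
\cB=\left\{\left(\Tr(x\ga^{aei})\right)_{0\le i<n/e}:x\in\FQ\right\}.
$$

\begin{theorem}\label{main3}
Suppose that $\De$ is a progression and one of (A)--(E) holds. Write $r=jm+l$ with $0\le j\le t-1$ and $1\le l\le m$.
\begin{itemize}
\item[(i).] If $j\ge1$ or $e=t$, then $d_r=(e-t+j)\frac ne+d_l(\cB)$.
\item[(ii).] Suppose that $N\ge2$, $m$ is even and $N\mid R+1$. Put $(c,\mu)=(b,\mu_0)$ if $j=0$, and $(c,\mu)=(1,1)$ otherwise. Then
$$
d_r=(b+j-c)\frac ne+\frac1{e\de}\begin{cases}
\left(c(R+1)-N\mu\right)(R-q^{\frac m2-l})&\text{if }l\le\frac m2,\\
c(Q-1)-N\mu(q^{m-l}-1)&\text{if }l\ge\frac m2.
\end{cases}
$$
If $e\mid q-1$ or $e\mid R+1$, then $\mu_0=\min\{b,e/\sigma\}$. Here $\sigma$ is the order of $g^{(Q-1)/N}$ in the first case, and of $(g^{R-1}\xi^{1-t})^{(R+1)/N}$ in the second.
\end{itemize}
\end{theorem}

For example, $q=7$, $m=4$, $e=3$, $t=2$, $a=2$ and $(\De_1,\De_2)=(0,1)$ give a $[1200,8]$ code with $N=2$. By Theorem \ref{main3}, its weight hierarchy is $672,768,796,800,1136,1184,1198,1200$.

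Formula (\ref{formula}) does not hold for the whole family. In Section \ref{sec:sharp} we give counterexamples, which show that (B) cannot be weakened for $m=2$ and that the hypothesis $m>2$ cannot be removed from (C).

\section{Preliminaries}\label{sec3}

\subsection{Subspaces and Cyclotomy Classes}

For $0\le l\le m$, let $f(l)$ be the maximum of $|V\cap D|$ over the $l$-dimensional subspaces $V$ of $\FQ$. Any other cyclotomy class gives the same maximum. We extend $f$ to a nondecreasing function on all integers $k\ge0$ by the rule $f(k+m)=f(k)+|D|$. Put
$$
\ep=|D|-\ka Q=\frac{(N-1)R-1}{N}.
$$
The Gauss sum computation in the first lemma follows \cite{XLG,YLFL}.

\begin{lemma}\label{lem:grow}
Let $V\subset\FQ$ be a subspace of dimension $x$.
\begin{itemize}
\item[1)] We have $|D\sm V|\ge\ka(Q-q^x)$. Hence $f(x)\le\ka q^x+\ep$.
\item[2)] For $x\le x'\le m$, there is a subspace $V'\supset V$ of dimension $x'$ with $|V'\cap D|\ge|V\cap D|+\ka(q^{x'}-q^x)$.
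\end{itemize}
\end{lemma}
\begin{proof}
Let $V^\perp$ be the complement of $V$ for the trace form. Let $\chi$ be a nontrivial multiplicative character, with $\chi(0)=0$. Its Gauss sum $G(\chi)$ has absolute value $R$. Expanding the indicator function of $V$ in additive characters gives
$$
\Big|\sum_{z\in V}\chi(z)\Big|=\frac{q^x}{Q}\Big|G(\chi)\sum_{y\in V^\perp}\overline\chi(y)\Big|\le\frac{Q-q^x}{R}.
$$
Summing over the $N$ characters trivial on $D$, we get $N|V\cap D|\le q^x-1+(N-1)(Q-q^x)/R$. This is 1).

For 2), assume $x<m$ and choose $V'$ uniformly among the $x'$-dimensional subspaces containing $V$. Each element outside $V$ lies in $V'$ with probability $(q^{x'}-q^x)/(Q-q^x)$. Now apply 1).
\end{proof}

\begin{lemma}\label{lem:omega}
If $N\ge2$, then $\om\le m/2$ and $Q<N^{4q^\om}$. If moreover $m$ is even and $N\mid R+1$, then $\om=m/2$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:grow} gives $(1-\ka)q^\om\le\ep+1=(1-\ka)R$, and $\ka<1$. So $\om\le m/2$. If $m$ is even and $N\mid R+1$, then $\F_R^*=\langle\ga^{R+1}\rangle\subset D$, so equality holds.

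We next use Weil's bound \cite[Theorem 5.41]{LN}: if $\chi$ has order $N$, and $P$ is a monic polynomial with at most $v$ distinct roots which is not an $N$-th power, then $|\sum_{z\in\FQ}\chi(P(z))|\le(v-1)R$. Take a subspace $V\subset D\cup\{0\}$ of size $v=q^\om$. Expanding the product gives
$$
\sum_{z\in\FQ}\prod_{y\in V}\Big(1+\sum_{i=1}^{N-1}\chi(z+y)^i\Big)\ge Q-N^v(v-1)R.
$$
A nonzero term with $z\notin V$ would give $z+V\subset D$. Then $V+\Fq z\subset D\cup\{0\}$, contrary to the definition of $\om$. Thus the left side is $vN^{v-1}<N^vR$. It follows that $R<vN^v\le N^{2v}$.
\end{proof}

\subsection{Superadditivity}

The next lemma replaces the explicit computations with $f$ in \cite{XLG,Li}. It rests on the standard device of replacing two subspaces by their sum and intersection; see \cite{Ra} for its use with linear codes.

\begin{lemma}\label{lem:super}
If $D$ spans $\FQ$ over $\Fq$, then $f(k)+f(k')\le f(k+k')$ for all $k,k'\ge0$.
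\end{lemma}
\begin{proof}
We may assume $k,k'<m$. Among the pairs of subspaces $(V,V')$ with $\dim V+\dim V'=k+k'$ which maximize $|V\cap D|+|V'\cap D|$, take one with $\dim V$ largest. The maximum is at least $f(k)+f(k')$.

Suppose that $V\ne\FQ$ and $V'\ne0$. As $D$ spans $\FQ$, there is $z\in D$ with $zV'\not\subset V$. The pair $(V+zV',V\cap zV')$ has the same total dimension and a larger first member, and
$$
|(V+zV')\cap D|+|V\cap zV'\cap D|\ge|V\cap D|+|zV'\cap D|=|V\cap D|+|V'\cap D|.
$$
This contradicts our choice. So $V=\FQ$ or $V'=0$, and in both cases the maximum is at most $f(k+k')$.
\end{proof}

\section{An expression of the GHWs}\label{sec4}

The codewords of $\cC$ are uniquely written as $(\Tr(x\cdot v_i))_{1\le i\le n}$ with $x\in\FQ^t$; see \cite[Section IV]{XLG}. An $r$-dimensional subcode thus corresponds to a subspace of $\FQ^t$. It vanishes at coordinate $i$ exactly when $v_i$ lies in the orthogonal complement $U$ of that subspace, and $\dim U=tm-r$.

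The order of $v_1$ in $(\FQ^*)^t$ is $n$. By ii), all entries of $v_i$ are equal if and only if $e\mid i$, and $v_{ei+h}=\ga^{aei}v_h$. Hence $e\mid n$ and $\ga^{ae}$ has order $n/e$. The multiplication map $\Fq^*\times\langle\ga^{ae}\rangle\to D$ is a surjective homomorphism. So for $1\le h\le e$, the number of $0\le i<n/e$ with $v_{ei+h}\in U$ is $\frac{n}{e|D|}|U\cap Dv_h|$. Therefore
\begin{equation}\label{ghw}
d_r=n-\frac N{e\de}\max_{\dim U=tm-r}w(U),\qquad\text{where}\quad w(U)=\sum_h|U\cap Dv_h|.
\end{equation}
If $D$ spans $\FQ$, then $\cB$ has dimension $m$, and the same count gives
\begin{equation}\label{ghwB}
d_l(\cB)=\frac ne-\frac N{e\de}f(m-l).
\end{equation}

For the induction we need a wider setting. A \emph{system} of rank $\tau\ge1$ is a family $(v_h)_{h\in J}$ of nonzero vectors spanning an $\FQ$-space $E$ with $\dim_{\FQ}E=\tau$. Flats, $s$-pairs, the elements $\la_h$ and the function $w$ are defined as before. We call $L_h=\FQ v_h$ the \emph{lines} of the system. The system is \emph{uniform} if any $\tau$ of its vectors are independent over $\FQ$. If $\De$ is a progression, then $\xi$ has order $e$ and
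\begin{equation}\label{vander}
v_h=g^h\left(1,\xi^h,\ldots,\xi^{(t-1)h}\right),
\end{equation}
so the system of $\cC$ is uniform.

A subspace $U\subset E$ is \emph{standard} if $W_F\subset U\subset W_{F'}$ for some $s$ and some $s$-pair $(F,F')$. If $V$ is the image of $U/W_F$ in $\FQ$, then
\begin{equation}\label{wstd}
w(U)=|F||D|+\sum_{h\in F'\sm F}|V\cap\la_hD|.
\end{equation}
Let $S(k)$ be the maximum of $w$ on the standard subspaces of dimension $k$. Every proper standard subspace lies in a standard subspace of the next dimension, so $S$ is nondecreasing. By (\ref{wstd}),
\begin{equation}\label{Sf}
S(k)\ge f(k),\quad\text{with equality if the system is uniform and }k\le(\tau-1)m.
\end{equation}
Call a subspace $U$ \emph{bad} if $w(U)>S(\dim U)$. By (\ref{ghw}) and (\ref{wstd}), Theorem \ref{main1} says that the system of $\cC$ has no bad subspace.

\section{Proof of Theorem \ref{main1}}\label{sec5}

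We first show that (E) implies (D). Under (E), Lemma \ref{lem:omega} gives $q^\om>32Nb^2$, and $R\ge2N$ gives $\ka\ge1/(2N)$. Moreover $q^{\theta(N+1)}\le(4b)^{N+1}\le Q$. So only (A)--(D) need be considered.

In each of these cases $D$ spans $\FQ$, so Lemma \ref{lem:super} applies. Under (B), (C) and (D), this follows from $\ka>0$ and Lemma \ref{lem:grow}. Under (A), the vectors $v_1,\ldots,v_t$ form an $\FQ$-basis, and the sets $Dv_h$ together span $\FQ^t$ over $\Fq$ because $\dim\cC=tm$.

\subsection{The case (A)}

The lines are independent, so $\sum_h\dim(U\cap L_h)\le\dim U$. By Lemma \ref{lem:super},
$$
w(U)\le\sum_hf(\dim(U\cap L_h))\le f(\dim U)\le S(\dim U).
$$
Thus no subspace is bad, and $S=f$ in this case.

\subsection{An exchange argument and the case (B)}

Call a system \emph{admissible} if $\tau\le t$, $|J|\le\tau+b-1$, and the system is uniform in case $\De$ is a progression. In particular $|J|\le e$. The system of $\cC$ is admissible. Admissibility is preserved when we restrict to a nonempty flat. For $\tau\ge2$, it is also preserved when we pass to $E/L_h$ and discard the vectors which become zero.

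Suppose that some admissible system has a bad subspace, and fix such a system of least rank $\tau$. In rank one every subspace is standard, so $t\ge\tau\ge2$.

\begin{lemma}\label{lem:min}
A bad subspace $U$ contains no line of the system, and the lines which meet $U$ nontrivially span $E$.
\end{lemma}
\begin{proof}
On subspaces containing $L_h$, the function $w$ differs by a constant from the corresponding function of $E/L_h$. Preimages of standard subspaces are standard. So if $L_h\subset U$, then $U/L_h$ is bad in a system of smaller rank.

The lines meeting $U$ nontrivially span $W_F$ for a flat $F$, which is nonempty since $w(U)>0$. We have $w(U)=w(U\cap W_F)$. The standard subspaces of the system restricted to $F$ are standard in $E$, with the same value of $w$. As $S$ is nondecreasing, $U\cap W_F$ is bad in the restricted system. Hence $W_F=E$.
\end{proof}

Among the bad subspaces of all dimensions, fix $U$ with $\max_h\dim(U\cap L_h)$ largest. Put $k=\dim U$ and $u_h=\dim(U\cap L_h)$. Choose an $\FQ$-basis of $E$ from the $v_h$, at each step taking $u_h$ as large as possible, and relabel it as $v_1,\ldots,v_\tau$. Put
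$$
x=u_1,\qquad y=u_\tau,\qquad W=L_1+\cdots+L_{\tau-1}.
$$
By Lemma \ref{lem:min} and the choice of basis,
$$
1\le y\le u_i\le x<m\quad(1\le i\le\tau),\qquad \sum_{i=1}^\tau u_i\le k,\qquad\dim(U\cap W)\le k-y.
$$
At most $b$ indices $h$ have $v_h\notin W$, and each of them has $u_h\le y$.

\begin{lemma}\label{lem:exch}
Let $1\le j\le m-x$ and $U\cap W\subset U_0\subset U$, with $\dim U_0\le k-j$. Then
$$
w(U)-w(U_0)>\ka(q^{x+j}-q^x).
$$
\end{lemma}
\begin{proof}
Write $U\cap L_1=U_0\cap L_1=Vv_1$. Take $V'\supset V$ of dimension $x+j$ as in Lemma \ref{lem:grow}, and put $U_1=U_0+V'v_1$. Then $\dim U_1\le k$. Since $\dim(U_1\cap L_1)>x$, the subspace $U_1$ is not bad. Hence
$$
w(U_0)+\ka(q^{x+j}-q^x)\le w(U_1)\le S(k)<w(U).
$$
\end{proof}

Take $j=1$, and let $U_0$ be a hyperplane of $U$ containing $U\cap W$. In passing from $U$ to $U_0$, only lines outside $W$ lose vectors, and each loses at most $q^y-q^{y-1}$. Thus $bq^{y-1}(q-1)>\ka q^x(q-1)$, and so $b>\ka q$. This proves the theorem under (B).

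\subsection{Two working lemmas for (C) and (D)}

From now on we assume (C) or (D), and keep the subspace $U$.

Under (C), the number $(Q-1)/(q-1)$ is even, so $q$ is odd and $m\ge4$ is even. We have $\om=m/2$, $\ka=(R-1)/(2R)$ and $\ep=\ka R$. If $e=2(q-1)$, then $4\mid e$, so $4\nmid(Q-1)/(q-1)$. This forces $q\equiv1\pmod4$ and $m\equiv2\pmod4$. By (\ref{ediv}) and $t\ge2$, one of the following holds:
\begin{equation}\label{twocases}
e\le q-1,\ \ b\le q-2,\ \ R\ge q^2;\qquad\text{or}\qquad e=2q-2,\ \ b\le2q-3,\ \ q\ge5,\ \ R\ge q^3.
\end{equation}

Under (D), put $\eta=\ep/(\ka Q)$. We have $0<\ep<R$ and $\ka\le1/N$. Lemma \ref{lem:omega} gives $\ka R\ge\ka q^\om\ge16b^2\ge q^{2\theta}$. Hence
\begin{equation}\label{Dfacts}
R\ge16Nb^2,\qquad 0<\eta\le\frac1{16b^2},\qquad 2\theta\le\om\le\frac m2.
\end{equation}
In both cases
\begin{equation}\label{bN}
(b+1)(N-1)<R.
\end{equation}
For the rest of this section, $r=\tau m-k$ denotes the codimension of $U$.

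\begin{lemma}\label{lem:ends}
We have $k>\om$ and $r>\om$.
\end{lemma}
\begin{proof}
Let $v$ be a vector lying in the largest number, say $M$, of the sets $Dv_h$. Then $w(U)\le M(q^k-1)$. If $k\le\om$, take a $k$-dimensional subspace $V\subset D\cup\{0\}$. The standard subspace $Vv$ attains this bound, so $U$ is not bad. Hence $k>\om$.

For an $\FQ$-linear form $\phi$ on $E$, let $\wt(\phi)$ be the number of pairs $(h,z)\in J\times D$ with $\Tr(z\phi(v_h))\ne0$. The forms $\phi$ with $\Tr(\phi(U))=0$ make up a space $H$ of dimension $r\ge1$. The usual double count for support weights gives
\begin{equation}\label{double}
(q^r-q^{r-1})\left(|J||D|-w(U)\right)=\sum_{\phi\in H}\wt(\phi).
\end{equation}
Suppose that $r\le\om$. Take a nonzero form $\phi_0$ of least weight and an $r$-dimensional subspace $V\subset D\cup\{0\}$. All nonzero forms in $V\phi_0$ have weight $\wt(\phi_0)$. By (\ref{double}), the $k$-dimensional subspace $U'$ corresponding to $V\phi_0$ has $w(U')\ge w(U)$, so it is bad. Since $U'\supset\ker\phi_0$, Lemma \ref{lem:min} shows that $\phi_0(v_h)\ne0$ for every $h$. Applying Lemma \ref{lem:grow} to hyperplanes of $\FQ$, we obtain
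$$
\wt(\phi_0)\ge|J|\ka(Q-Q/q).
$$
On the other hand, the $Q-1$ forms with kernel $W$ have average weight at most $(|J|-\tau+1)(Q-Q/q)/N$. As $N\ka=1-(N-1)/R$, the two estimates give
$$
(\tau-1)R\le|J|(N-1)\le(\tau-1)(b+1)(N-1).
$$
This contradicts (\ref{bN}).
\end{proof}

\begin{lemma}\label{lem:large}
We have $b(\ka q^y+\ep)>\ka Q(1-1/q)$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:exch} with $U_0=U\cap W$ and $j=\min\{y,m-x\}$ gives
\begin{equation}\label{merge}
bf(y)>\ka(q^{x+j}-q^x).
\end{equation}
If $j=m-x$, the claim follows from Lemma \ref{lem:grow} and $x\le m-1$. Otherwise $j=y$, and since $f(y)\le q^y-1$ we get $\ka q^x<b$. We show that this is impossible.

Under (C), we have $\ka q^2\ge(q^2-1)/2\ge2q-3\ge b$, so $x=1$. By (\ref{twocases}) and Lemma \ref{lem:ends},
$$
w(U)\le e(q-1)\le R-1=f(\om)\le S(k),
$$
a contradiction.

Under (D), put $z=\om-x$. Then $q^z>16b$. It follows that $2(z+1)\le\frac{15}{16}q^z$: for $z\le6$ use $q^z>16$, and for $z\ge7$ use $q\ge2$. Hence $2(z+1)+b\le q^z$. Put $i=\lfloor k/\om\rfloor\ge1$, so that $k/x\le2i\om/x\le2i(z+1)$. By convexity, $q^{u_h}-1\le\frac{u_h}{x}(q^x-1)$ for every $h$. Fewer than $b$ vectors of the system lie outside the chosen basis, so
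$$
w(U)\le\left(\frac kx+b\right)(q^x-1)\le iq^z(q^x-1)\le i(q^\om-1)=if(\om).
$$
By Lemma \ref{lem:super} and (\ref{Sf}), the right side is at most $S(k)$. This is again a contradiction.
\end{proof}

We shall also use the inequality
\begin{equation}\label{rtau}
r\le\tau(m-y),
\end{equation}
which follows from $k\ge\tau y$.

\subsection{The case (C)}

Here Lemma \ref{lem:large} reads $b(q^{y-m}+1/R)>1-1/q$. In the first case of (\ref{twocases}), the left side is at most $(q-2)(q+1)/q^2<1-1/q$. So the second case holds. If $y\le m-2$, the left side is at most $(2q-3)(q+1)/q^3<2/q<1-1/q$. Hence $x=y=m-1$.

By (\ref{rtau}) and Lemma \ref{lem:ends}, we have $\tau\ge r>\om\ge3$. So $k\ge\tau(m-1)\ge2m$, and $S(k)\ge2|D|=Q-1$. But
$$
w(U)\le ef(m-1)\le(2q-2)\ka\left(\frac Qq+R\right)=(R-1)\left(R-\frac Rq+q-1\right)\le Q-1.
$$
This contradiction proves the theorem under (C).

\subsection{The case (D)}

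By Lemma \ref{lem:large} and (\ref{Dfacts}), we have $bq^{y-m}>\frac12-\frac1{16}>\frac14$. Therefore $1\le m-y\le\theta$, and in particular $q\le4b$.

Any proper subspace of $E$ containing $U$ can be enlarged by adding one of $L_1,\ldots,L_\tau$ which it does not contain. We call this a \emph{filling}. A filling raises the dimension by at most $\theta$. By Lemma \ref{lem:grow}, it raises $w$ by at least $\ka(Q-Q/q)\ge\ka Q/2$. By Lemma \ref{lem:min}, the resulting subspace is not bad.

Put $k_0=(\tau-1)m$. We claim that
\begin{equation}\label{top}
S(k')\le S(\min\{k',k_0\})+\tfrac5{16}\ka Q\qquad\text{for }k'<\tau m-\theta.
\end{equation}
Only $k'>k_0$ needs proof. In that case the flat $F$ in (\ref{wstd}) has rank $\tau-1$, so $|F||D|\le S(k_0)$. The remaining sum is at most
$$
bf(m-\theta-1)\le\ka Q\left(bq^{-\theta-1}+b\eta\right)\le\ka Q\left(\tfrac14+\tfrac1{16}\right).
$$
This proves (\ref{top}). There are now three cases.

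\emph{Case 1: $r\le m$.} Apply one filling to $U$. Since $r>\om\ge2\theta$, the result has codimension greater than $\theta$. As $k\ge k_0$, inequality (\ref{top}) gives
$$
w(U)+\tfrac12\ka Q\le S(k)+\tfrac5{16}\ka Q.
$$

\emph{Case 2: $r>m$ and $\De$ is a progression.} Since $r>m\ge4\theta$, we can apply three fillings. The result has codimension greater than $\theta$ and dimension at most $k+m$. The system is uniform, so (\ref{Sf}) and (\ref{top}) give
$$
w(U)+\tfrac32\ka Q\le f(k+m)+\tfrac5{16}\ka Q=f(k)+\left(1+\eta+\tfrac5{16}\right)\ka Q\le S(k)+\tfrac{11}8\ka Q.
$$

\emph{Case 3: $r>m$ and $m\ge\theta\min\{t,N+1\}$.} By (\ref{rtau}) we have $\tau\theta>m$, so $\tau>\min\{t,N+1\}$. As $\tau\le t$, this minimum is $N+1$. Thus $k\ge(N+1)(m-\theta)\ge Nm$, and $S(k)\ge N|D|\ge N\ka Q$. Also $\eta\le q^{-2}$, because $q\le4b$. By (\ref{ediv}),
$$
w(U)\le ef(m-1)\le N(q-1)\ka Q\left(q^{-1}+q^{-2}\right)<N\ka Q.
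$$

In every case $w(U)<S(k)$, although $U$ is bad. The proof of Theorem \ref{main1} is complete. \hfill$\square$

\section{Proofs of Theorems \ref{main2} and \ref{main3}}\label{sec6}

\subsection{Proof of Theorem \ref{main2}}

If $N=1$, then $\ka=1$ and $b\le q-1$ by (\ref{ediv}), so (B) holds. Each term of the sum in (\ref{formula}) equals $q^\rho-1$. This proves (i).

For (ii), we use a weighted form of a counting argument of Li \cite[Section 4]{Li}. The nonzero elements of $\FQ$ are partitioned by the subspaces $K_i=\ga^i\F_R$, $0\le i\le R$, and each cyclotomy class consists of $(R+1)/N$ of the parts. Let $m_i$ be the number of $h\in F'\sm F$ with $\ga^i\in\la_hD$. Then $\max_im_i=\mu$ and $\sum_im_i=c(R+1)/N$.

Put $z=q^{\max\{0,\rho-m/2\}}$. For $V$ of dimension $\rho$, the numbers $\alpha_i=|V\cap K_i|-z$ are nonnegative. Their sum is $A=q^\rho-1-(R+1)(z-1)$, which equals $q^\rho-1$ if $\rho\le m/2$ and $R-z$ if $\rho\ge m/2$. Hence
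$$
\sum_{h\in F'\sm F}|V\cap\la_hD|=\sum_im_i(z-1+\alpha_i)\le\frac{c(R+1)}N(z-1)+\mu A=\frac\Phi N.
$$
Choose $i$ with $m_i=\mu$. Take $V\subset K_i$ if $\rho\le m/2$, and $V\supset K_i$ otherwise. Then $\alpha_i=A$, so equality holds. This proves (ii).

It remains to check the last assertions. If $N=2$, then $q$ is odd and $m$ is even, so $N\mid R+1$, and $m>2$ is condition (C). In general, when $m$ is even and $N\mid R+1$, Lemma \ref{lem:omega} shows that $\ka q^\om$ is the integer $(R+1)/N-1$. It is at least $16b^2$ when $R\ge16Nb^2$, which gives (D) for a progression.

Finally, suppose that $m\ge(N+4)(3+\log_2N)$. Since $b<Nq$, we have $\theta\le3+\log_2N$, so $m\ge(N+1)\theta$. Moreover $R\ge2^{m/2-2}q^2\ge16N^3q^2\ge16Nb^2$. Thus (D) holds. \hfill$\square$

\subsection{Proof of Theorem \ref{main3}}

Here $s=t-j-1$ and $\rho=m-l$. If $j\ge1$, then $S(tm-r)=s|D|+f(m-l)$ by (\ref{Sf}). If $e=t$, the same holds for all $j$, as we saw in the case (A). Part (i) now follows from (\ref{ghw}) and (\ref{ghwB}).

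In (ii), every $s$-pair has $|F|=s$. If $j\ge1$, then $c=\mu=1$. If $j=0$, then $F$ is an arbitrary $(t-1)$-subset $I$, and $c=b$. By (\ref{vander}), the coefficients of $\prod_{i\in I}(X-\xi^i)$ define a linear form with kernel $W_I$. So we may take
$$
\la_h=g^h\prod_{i\in I}(\xi^h-\xi^i).
$$
As $\Phi$ is nondecreasing in $\mu$, the best choice of $I$ has $\mu=\mu_0$. Substitution in Theorem \ref{main2} gives the formula for $d_r$.

The class of $\la_h$ is determined by $\la_h^{(Q-1)/N}$. If $e\mid q-1$, the factors $\xi^h-\xi^i$ lie in $\Fq^*\subset D$. If $e\mid R+1$, then $\xi^R=\xi^{-1}$, and so $(\xi^h-\xi^i)^{R-1}=-\xi^{-h-i}$. In either case $\la_h^{(Q-1)/N}$ is a constant times $\zeta^h$, where $\zeta$ is the element of order $\sigma$ named in the theorem. Since $g^e\in D$ and $\xi^e=1$, we have $\sigma\mid e$.

Thus $\la_h$ and $\la_{h'}$ lie in the same class exactly when $h\equiv h'\pmod\sigma$. Each residue class has $e/\sigma$ members in $\{1,\ldots,e\}$, and the complement of $I$ is an arbitrary set of size $b$. Hence $\mu_0=\min\{b,e/\sigma\}$. \hfill$\square$

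\subsection{A restriction is necessary}\label{sec:sharp}

Let $\De$ be a progression with $t\ge2$. Suppose that $m$ is even, $e\mid q-1$, $N\mid R+1$ and $N\mid a_1$. By (\ref{vander}), each $v_h$ is an element of $D$ times a vector of $\Fq^t$. The subspace $U=L_1+\cdots+L_{t-2}+\F_R^t$ therefore has dimension $(t-1)m$, and
$$
w(U)\ge(t-2)|D|+(b+1)(R-1).
$$
Since $S((t-1)m)=(t-1)|D|$, formula (\ref{formula}) fails at $r=m$ whenever $(b+1)N>R+1$.

For $m=2$, this inequality is exactly the negation of (B). So for these codes with $m=2$, formula (\ref{formula}) holds for all $r$ if and only if (B) holds. For instance, $q=5$, $m=2$, $e=4$, $t=2$, $a=2$ and $(\De_1,\De_2)=(0,1)$ give a $[12,4]$ code with $N=2$ and $d_2\le8$, while (\ref{formula}) would give $9$.

\section{Conclusion}\label{sec7}

Under any of the conditions (A)--(E), the GHWs of the codes of \cite{YXDL} are attained by subspaces lying between the spans of two flats of consecutive ranks. This settles the case $N=1$, solves the problem of \cite{XLG} on $N=2$ for every $m>2$, and answers the semiprimitive question of \cite{Li} in the ranges stated in Theorem \ref{main2}.

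Some cases are not covered. For $N=m=2$, condition (B) and (\ref{ediv}) leave only $e\in\{\frac23(q-1),\,q-1,\,2(q-1)\}$, where the formula can fail and we give no replacement. For progressions with $m$ even and $N\mid R+1$, the formula holds when $R\ge16Nb^2$ and can fail when $R+1<N(b+1)$; we do not know the exact threshold. Finally, for general $N$ our formula reduces the problem to subspaces of $\FQ$, and it does not evaluate the hierarchy of the irreducible code $\cB$.

\end{document}
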